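\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\sL}{\mathsf L}
\newcommand{\sd}{\mathsf d}
\newcommand{\cat}{\mathsf c_{\mathsf d}}
\newcommand{\val}{\mathsf v}
\newcommand{\w}{\mathsf w}
\newcommand{\fp}{\mathfrak p}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smat}[1]{\begin{bsmallmatrix}#1\end{bsmallmatrix}}
\DeclareMathOperator{\nr}{nr}
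\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Arithmetical invariants of orders of arbitrary degree]{Arithmetical invariants of orders of arbitrary degree over discrete valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{elasticity, factorization theory, orders in central simple algebras}
\subjclass[2020]{16H10, 11R27, 11S45}

\begin{abstract}
Let $R$ be an order over a DVR in a central simple algebra whose completion is $M_n(E)$, with $E$ a division ring.
We determine the elasticity of $R^\bullet$ for every $n\ge 2$.
If $E$ is commutative, it is finite precisely when $R$ is hereditary; in general there are two further families of orders of finite elasticity.
The Structure Theorem for Unions of Sets of Lengths holds for every $R$.
On the other hand, orders with an infinite set of distances exist unless $n=1$, or $n=2$ and $E$ is commutative.
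We also answer a question of Baeth and Smertnig on minimal distances.
For non-hereditary orders and $n \ge 2$, finiteness of the elasticity had been decided only for quaternion orders and tiled orders.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian ring and $R^\bullet$ its monoid of non-zero-divisors.
A non-unit $a\in R^\bullet$ usually has many factorizations into atoms, and their lengths form the \emph{set of lengths} $\sL(a)$.
The \emph{elasticity} $\rho(R^\bullet)$ is the supremum of the ratios of two lengths of one element, and the \emph{set of distances} $\Delta(R^\bullet)$ consists of the gaps between consecutive lengths.
Deciding when these invariants are finite is a basic problem of factorization theory (see \cite{GHK06,Ger16}).

We consider this problem for an order $R$ over a discrete valuation ring $D$, in a central simple algebra $A$ over the quotient field $K$ of $D$.
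If $R$ is hereditary, then $\rho(R^\bullet)=1$ by \cite{Est91,Sme19}.
Baeth and Smertnig \cite[Theorem 1.1]{BS18} treated non-hereditary orders under the hypothesis that the completion $\widehat A$ is a division ring or is isomorphic to $M_2(\widehat K)$.
They proved that $\rho(R^\bullet)$ is finite in the first case and infinite in the second, that $\Delta(R^\bullet)$ and all catenary degrees $\cat(R^\bullet)$ are finite, and that the Structure Theorem for Unions of Sets of Lengths holds.
Barendrecht \cite{Bar22} extended the statement on elasticities to tiled orders over $p$-adic fields and applied it to orders over number fields.

Here we make no assumption on the algebra, the order, or the residue field.
Write $\widehat A\cong M_n(E)$ with $E$ a central division algebra over $\widehat K$.
Let $O$ be the valuation ring of $E$ and $P$ its maximal ideal.

\begin{definition}\label{d-classes}
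Let $n\ge 2$. An order in $M_n(E)$ is
\begin{enumerate}
\item \emph{pseudo-hereditary} if it is conjugate to an order of the form $[R_{ij}]_{i,j}$, where the $R_{ii}$ are orders in $E$ and $R_{ij}=P^{m_{ij}}$ with $m_{ij}+m_{ji}\le 1$ for all $i\ne j$;
\item \emph{exceptional of level $m\ge 2$} if it is conjugate to
\[
\mat{H & M_{(n-1)\times 1}(O)\\ M_{1\times (n-1)}(P^m) & S},
\]
where $S$ is an order in $E$ with Jacobson radical $P^m$, and $H$ is an order between $M_{n-1}(P^m)$ and $M_{n-1}(O)$ that is pseudo-hereditary if $n\ge 3$ and half-factorial if $n=2$.
\end{enumerate}
\end{definition}

The hereditary orders are the pseudo-hereditary ones with all $R_{ii}=O$.
Exceptional orders of level $m \ge 2$ exist precisely when $m$ is at most the ramification index of $E/\widehat K$.
Our main result is the following; the invariants are recalled in Section~\ref{s-background}.

\begin{theorem}\label{t-main}
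Let $D$ be a DVR with quotient field $K$, let $A$ be a central simple $K$-algebra with $\widehat A\cong M_n(E)$, and let $R$ be a $D$-order in $A$.
\begin{enumerate}
\item If $n\ge 2$, then
\[
\rho(R^\bullet)=\begin{cases}
1 & \text{if $\widehat R$ is pseudo-hereditary,}\\
2m-1 & \text{if $\widehat R$ is exceptional of level $m$,}\\
\infty & \text{otherwise.}
\end{cases}
\]
In particular, if $\widehat A\cong M_n(\widehat K)$, then $\rho(R^\bullet)<\infty$ if and only if $R$ is hereditary.
\item The monoid $R^\bullet$ satisfies the Structure Theorem for Unions of Sets of Lengths.
If $\rho(R^\bullet)=\infty$, there is a $k^*$ such that $\bN_{\ge k^*}\subset \cU_k(R^\bullet)$ for all $k\ge k^*$.
\item If $n\ge 2$ or $A$ is a quaternion algebra, then $\Delta(R^\bullet)=\emptyset$ or $\min\Delta(R^\bullet)=1$.
\item If $\widehat R$ contains no idempotent of rank $1$ \textup{(}for instance, if $n\ge2$ and $\widehat R$ is a local ring\textup{)}, then $\Delta(R^\bullet)$ and all catenary degrees $\cat(R^\bullet)$ are finite.
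\end{enumerate}
\end{theorem}

For example, if $E$ is the quaternion division algebra over $\bQ_p$, then $\smat{O&O\\ pO&\bZ_p+pO}$ has elasticity $3$.
The second theorem determines exactly for which algebras the other conclusions of \cite[Theorem 1.1]{BS18} remain true.

\begin{theorem}\label{t-sharp}
Let $D$, $K$, and $A$ be as in Theorem~\ref{t-main}.
\begin{enumerate}
\item If $n\ge 2$ and $E\ne\widehat K$, then $A$ contains a non-hereditary half-factorial order.
\item If $\widehat A$ is neither a division ring nor isomorphic to $M_2(\widehat K)$, then $A$ contains an order $R$ such that $\Delta(R^\bullet)$ is infinite and $\cat(R^\bullet)=\infty$ for every distance $\sd$.
If $E=\widehat K$ and $n \ge 3$, one can achieve $\Delta(R^\bullet)=\bN$.
\end{enumerate}
\end{theorem}

In \cite[Remark 1.2]{BS18} it is asked whether $\min\Delta(R^\bullet)>1$ can occur.
By Theorem~\ref{t-main}(3) it cannot for quaternion orders.
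It does occur in a division algebra of degree $3$ (Proposition~\ref{p-cubic}).
An application to orders over number fields is given in Corollary~\ref{c-global}.

\begin{remark}
We do not characterize the individual orders whose set of distances is finite.
Nor do we decide whether $\rho(R^\bullet)=\infty$ already forces $\cU_2(R^\bullet)$ to be infinite, as it does for quaternion orders.
\end{remark}

The idea of obtaining atoms of large norm by perturbing a zero-divisor is taken from \cite[Theorem 5.8]{BS18}, where a suitable zero-divisor is found by means of ternary quadratic forms.
We show that any zero-divisor near which lengths stay bounded suffices, and we classify the orders for which this method fails.

After the background, Section~\ref{s-unions} relates elasticities and unions of sets of lengths to the norms of atoms.
The zero-divisors just mentioned are studied in Section~\ref{s-bounded}, and the classification occupies Sections~\ref{s-class} and~\ref{s-finite}.
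Sections~\ref{s-infinite} and~\ref{s-division} concern sets of distances.
In all these sections $D$ is complete.
The proofs of the two theorems are assembled in Section~\ref{s-wrapup}.

\section{Background}\label{s-background}

We write $\bN$ for the positive integers and $\bN_0=\bN\cup\{0\}$.
Monoids are cancellative, inclusions $\subset$ need not be proper, and $\pi$ is a prime element of $D$.

\subsection{Arithmetical invariants}
Let $H$ be an atomic monoid.
Elements $a$, $b$ are \emph{associated} if $b\in H^\times aH^\times$; in this case $\sL(a)=\sL(b)$.
Units have $\sL(a)=\{0\}$.
The monoid is \emph{half-factorial} if $\Delta(H)=\emptyset$, and we call an order $R$ half-factorial if $R^\bullet$ is.
If $\Delta(H)\ne\emptyset$, then $\min\Delta(H)=\gcd\Delta(H)$ by \cite[\S2]{Ger16}.

The set $\cU_k(H)$ is the union of all sets of lengths containing $k$.
A set $L\subset\bN_0$ is an \emph{almost arithmetical progression} (AAP) with difference $d$ and bound $B$ if it is contained in $\min L+d\bZ$ and contains every element of this class between $\min L+B$ and $\sup L-B$.
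The \emph{Structure Theorem for Unions of Sets of Lengths} asserts that, for all large $k$, the sets $\cU_k(H)$ are AAPs with a common difference and a common bound.

For distances $\sd$ between factorizations and the catenary degrees $\cat(H)$ we refer to \cite{BS15}.
Only two facts about them are needed, and both hold for every $\sd$:
\begin{equation}\label{e-cat}
\sup\Delta(H)\ \le\ \cat(H)\ \le\ 1+\sup\{\,\min\sL(a):a\in H\,\}.
\end{equation}
These are \cite[Lemma 4.2]{BS15} and \cite[Proposition 6.2]{BS18} (applied with $J=H$).

\subsection{Orders}
Our reference for orders is \cite{Rei75}.
Completion is a bijection between the $D$-orders in $A$ and the $\widehat D$-orders in $\widehat A$, and $R$ is hereditary if and only if $\widehat R$ is.
The following reduction is from \cite[\S6]{BS18}.

\begin{lemma}\label{l-complete}
The monoids $R^\bullet$ and $\widehat R^\bullet$ have the same sets of lengths.
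\end{lemma}

\begin{proof}
If $a\in\widehat R^\bullet$ and $a_0\in R$ is close enough to $a$, then $a^{-1}a_0\in 1+\pi\widehat R$.
Hence $\widehat R^\bullet=R^\bullet\widehat R^\times$.
If $a$, $b\in R^\bullet$ and $b\in a\widehat R$, then $a^{-1}b\in A\cap\widehat R=R$.
By \cite[Proposition 6.1]{BS18}, these two properties make the inclusion a transfer homomorphism.
\end{proof}

\begin{center}
\emph{Until the end of Section~\ref{s-division}, $D$ is complete and $A=M_n(E)$.}
\end{center}

Let $\val\colon E\to\bZ\cup\{\infty\}$ be the normalized valuation, fix $\gamma\in E$ with $\val(\gamma)=1$, and put $\Bbbk=D/\pi D$ and $\kappa=O/P$.
Every element of $A$ has a \emph{Smith form} $g\diag(x_1,\dots,x_n)h$ with $g$, $h\in\GL_n(O)$ and each $x_i$ either zero or a power of $\gamma$.
A suitable positive multiple of $\val\circ\nr$, where $\nr$ is the reduced norm, is therefore an epimorphism
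\[
\w\colon A^\times\to\bZ \quad\text{with}\quad \w(\diag(x_1,\dots,x_n))=\val(x_1)+\dots+\val(x_n).
\]
We have $R^\bullet=R\cap A^\times$ and $A^\times=\bigcup_i\pi^{-i}R^\bullet$.
For $a\in R^\bullet$ we have $\w(a)\ge0$, with equality precisely for units.
Thus $\max\sL(a)\le\w(a)$.
We fix a power $\omega$ of $\pi$ with
\[
\omega M_n(O)\subset R\subset\omega^{-1}M_n(O).
\]

Let $J=J(R)$ be the Jacobson radical.
Then $J^i\subset\pi R\subset J$ for some $i$, and the Krull--Schmidt theorem holds for finitely generated $R$-modules.
If $f\in R$ is an idempotent of rank $r\ge1$, then the \emph{corner} $fRf$ is an order in $fAf\cong M_r(E)$; it is a local ring if $f$ is primitive.
An order $S$ in $E$ is local with $J(S)=S\cap P$.
It contains some $P^s$ with $s \ge 1$, so its atoms have valuation less than $2s$.

\begin{lemma}\label{l-corner}
Let $e\in R$ be an idempotent and $f=1-e$.
Let $1=e_1+\dots+e_r$ be a decomposition into primitive orthogonal idempotents, and let $a\in R^\bullet$.
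\begin{enumerate}
\item If $eae\in(eRe)^\times$, then $a$ is associated to $e+x$ for some $x\in fRf$.
\item If $a\notin J$, then $a$ is associated to $e_i+x$ for some $i$ and $x\in(1-e_i)R(1-e_i)$.
\item If $f \ne 0$ and $x\in(fRf)^\bullet$, then $\sL_{R^\bullet}(e+x)=\sL_{(fRf)^\bullet}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is block Gaussian elimination.

(2) The image of $a$ in some simple factor of $R/J$ is non-zero.
Choose $e_i$ belonging to this factor.
Since units lift modulo $J$, row and column operations give an associate $a'$ with $e_ia'e_i\equiv e_i \bmod J$.
Now apply (1).

(3) Let $e+x=bc$ with $b$, $c\in R^\bullet$.
Then $eR\subset bR$, so $bR=eR\oplus(bR\cap fR)$.
Since $bR\cong R$, Krull--Schmidt gives $bR\cap fR\cong fR$, that is, $bR\cap fR=yR$ with $y\in(fRf)^\bullet$.
Hence $b\varepsilon=e+y$ for a unit $\varepsilon$, and then $\varepsilon^{-1}c=e+y'$ with $y'\in fRf$ and $yy'=x$.
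Thus, up to inserting units, all product decompositions of $e+x$ come from those of $x$.
In particular, atoms correspond to atoms.
\end{proof}

\begin{lemma}\label{l-cut}
A product $u_1\cdots u_k\notin J^C$ of elements of $R$ can be cut into fewer than $2C$ consecutive subproducts, each of which is a single factor or lies outside $J$.
\end{lemma}

\begin{proof}
Repeatedly remove the shortest initial subproduct that lies in $J$.
This is possible at most $C-1$ times, and the remainder lies outside $J$.
Each removed piece is a (possibly empty) product outside $J$ followed by one factor.
\end{proof}

\section{Elasticities and unions of sets of lengths}\label{s-unions}

Let $\w_{\min}$ and $\w_{\max}\in\bN\cup\{\infty\}$ be the minimum and the supremum of $\w$ on the atoms of $R^\bullet$.
For quaternion orders, the formula $\rho(R^\bullet)=\w_{\max}/\w_{\min}$ is deduced in \cite[Lemma 2.7]{BS18} from the identity $a\overline a=\nr(a)$.
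The next lemma replaces this identity.

\begin{lemma}\label{l-norm}
There is a constant $C$ such that, for all $a\in R^\bullet$ and $k\in\sL(a)$, the scalar matrix $\omega^{n+1}\gamma^{\w(a)}$ has a factorization of length between $nk$ and $nk+C$.
\end{lemma}

\begin{proof}
Take the diagonal matrix in a Smith form of $a$.
The product of its $n$ cyclic rearrangements is $\gamma^{\w(a)}$.
Hence $\gamma^{\w(a)}=g_0ag_1a\cdots ag_n$ with $g_i\in\GL_n(O)$.
Each $\omega g_i$ lies in $R^\bullet$, and its lengths are at most $\w(\omega)$.
\end{proof}

General criteria for the Structure Theorem for Unions are given in \cite{Ger16,FGKT17,Tri19}.
The one used in \cite{BS18} requires $\Delta(R^\bullet)$ to be finite, which we cannot assume, so we argue directly.

\begin{proposition}\label{p-unions}
\leavevmode
\begin{enumerate}
\item $\rho(R^\bullet)=\w_{\max}/\w_{\min}$.
In particular, $R$ is half-factorial if and only if $\w(u)=1$ for every atom $u$.
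\item Suppose that $\w_{\max}<\infty$, or that $\w$ takes every sufficiently large value on atoms.
Then $R^\bullet$ satisfies the Structure Theorem for Unions of Sets of Lengths.
In the second case there is a $k^*$ such that $l\in\cU_k(R^\bullet)$ whenever $k$, $l\ge k^*$ and $k\equiv l \bmod \min\Delta(R^\bullet)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of pairs $(k,l)$ that are lengths of a common element.
It is a submonoid of $\bN_0^2$, contains $(1,1)$, and is stable under exchanging the coordinates.
By Lemma~\ref{l-norm}, in the maximum norm,
\begin{equation}\label{e-near}
\text{$\Sigma$ has a point within $C$ of $(nk,nl)$ if $k\in\sL(a)$, $l\in\sL(b)$, $\w(a)=\w(b)$.}
\end{equation}

(1) Applying $\w$ to two factorizations of an element gives $\rho(R^\bullet)\le\w_{\max}/\w_{\min}$.
Let $u$ and $v$ be atoms with $\w(u)=p$ and $\w(v)=q=\w_{\min}$.
Applying \eqref{e-near} to $u^{qi}v^{pj}$ and $v^{pi}u^{qj}$, we find a point of $\Sigma$ within $C$ of
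\begin{equation}\label{e-grid}
ni(q,p)+nj(p,q)
\end{equation}
for all $i$, $j\in\bN_0$.
Taking $j=0$ and $i\to\infty$ gives $\rho(R^\bullet)\ge p/q$.
The last claim follows because $\w(R^\bullet)$ generates $\bZ$.

(2) We may assume $\rho=\rho(R^\bullet)>1$. Let $d=\min\Delta(R^\bullet)$.
The group generated by $\Sigma$ is $G=\{(k,l)\in\bZ^2:k\equiv l \bmod d\}$.
Let $Q=\{(x,y)\in\bR_{\ge0}^2: x\le\rho y,\ y\le\rho x\}$ if $\rho<\infty$, and $Q=\bR_{\ge0}^2$ otherwise.
Then $\Sigma\subset G\cap Q$.

We claim that every point of $Q$ is within a fixed distance $C'$ of $\Sigma$.
If $\rho<\infty$, this follows from \eqref{e-grid} with $p=\w_{\max}$.
Otherwise, for every large $j$ there is an atom $u$ with $\w(u)=\w(v^j)$.
So $\Sigma$ has points within $C$ of $(n,nj)$ and of $(nj,n)$, and sums of such points prove the claim.

Write each of the finitely many elements of $G$ of norm at most $C'$ as a difference of two elements of $\Sigma$, and let $\sigma$ be the sum of all the subtracted elements.
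Then $\sigma+(G\cap Q)\subset\Sigma$.
Adding to $\sigma$ its mirror image, we obtain a $k^*$ with
\[
(k^*,k^*)+(G\cap Q)\ \subset\ \Sigma\ \subset\ G\cap Q .
\]
If $\rho=\infty$, this proves both assertions.
If $\rho<\infty$ and $k\ge k^*$, it shows that $\cU_k(R^\bullet)$ consists of elements of $k+d\bZ$ between $k/\rho$ and $k\rho$, and contains all those between $k^*+(k-k^*)/\rho$ and $k^*+(k-k^*)\rho$.
So it is an AAP with difference $d$ and bound $\lceil k^*\rho\rceil$.
\end{proof}

\section{Orders with a bounded zero-divisor}\label{s-bounded}

\begin{definition}
A zero-divisor $z\in R \setminus R^\bullet$ is \emph{bounded} if there are $C$, $\lambda\in\bN_0$ such that $\max\sL(a)\le\lambda$ for all $a\in(z+\pi^CR)\cap R^\bullet$.
\end{definition}

For $x\in E$ let $\delta(x)=\diag(1,\dots,1,x)$.

\begin{proposition}\label{p-bounded}
Suppose that some corner of $R$ contains a bounded zero-divisor.
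\begin{enumerate}
\item There are $g$, $h\in A^\times$ such that $g\delta(x)h$ is an atom of $R^\bullet$ for all $x\in E^\times$ of sufficiently large valuation.
In particular, $\w$ takes every sufficiently large value on atoms, and $\rho(R^\bullet)=\infty$.
\item $\min\Delta(R^\bullet)=1$.
\item There is an $s\in\bN$ such that $\min\sL$ is bounded on $\pi^sR^\bullet$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) After a conjugation the corner is a lower right block.
By Lemma~\ref{l-corner}(3) we may therefore assume that it is $R$ itself.
Choose $z$, $C$, and $\lambda$ as in the definition, with $\lambda$ minimal among all such choices.
Put $W=n\val(\pi^C\omega)+1$.
If $b\in R^\bullet$ and $\w(b)\ge W$, then one diagonal entry in the Smith form of $b$ lies in $\pi^C\omega O$.
Replacing it by $0$ shows that $b+\pi^CR$ contains a zero-divisor.

We claim that every $a\in(z+\pi^CR)\cap R^\bullet$ with $\w(a)\ge 2W$ is an atom.
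Otherwise $a=bc$ with non-units $b$ and $c$, and by symmetry we may assume $\w(b)\ge W$.
For every $b'\in(b+\pi^CR)\cap R^\bullet$ we have $b'c\in z+\pi^CR$, and so $\max\sL(b')\le\lambda-1$.
Since $b+\pi^CR$ contains a zero-divisor, this contradicts the minimality of $\lambda$.

Write $z=g_0\diag(x_1,\dots,x_{n-1},0)h$ in Smith form.
Moving $z$ within $z+\pi^CR$, we may assume that all $x_i\ne0$.
Let $g=g_0\diag(x_1,\dots,x_{n-1},1)$.
The claim applies to $g\delta(x)h$ when $\val(x)$ is large.
The statement on $\rho(R^\bullet)$ follows from Proposition~\ref{p-unions}(1).

(2) Let $d=\min\Delta(R^\bullet)$.
Length modulo $d$ is a homomorphism $R^\bullet\to\bZ/d\bZ$.
Since $\pi$ is central, it extends to a homomorphism $\ell\colon A^\times\to\bZ/d\bZ$.
By (1), $\ell(\delta(x))$ has the same value for all $x$ of large valuation.
Hence $\ell(\delta(y))=\ell(\delta(yx))-\ell(\delta(x))=0$ for every $y\in E^\times$.
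Every elementary matrix is conjugate, by a diagonal matrix, to an element of $1+\pi R\subset R^\times$, so $\ell$ vanishes on it.
The elementary matrices and the $\delta(y)$ generate $A^\times$.
Thus $\ell=0$.
As $\ell$ maps atoms to $1$, we conclude $d=1$.

(3) Fix a large $i$.
For every $a\in R^\bullet$, the diagonal entries $x_1,\dots,x_n$ in the Smith form of $\pi^ia$ then have valuations so large that each $u_j=g\delta(x_j)h$ is an atom.
The matrix $\diag(x_1,\dots,x_n)$ is a product of conjugates of the $\delta(x_j)$ by permutation matrices.
Hence $\pi^ia=g_0u_1g_1\cdots u_ng_n$ with all $g_j$ in
\[
\GL_n(O)g^{-1}\ \cup\ h^{-1}\GL_n(O)g^{-1}\ \cup\ h^{-1}\GL_n(O).
\]
On this set $\w$ is bounded, and a fixed power $\pi^{i'}$ multiplies it into $R$.
Take $s=i+(n+1)i'$.
\end{proof}

\begin{lemma}\label{l-local}
If $f\in R$ is a primitive idempotent of rank at least $2$, then $fRf$ contains a bounded zero-divisor.
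\end{lemma}

\begin{proof}
We may assume $f=1$, so that $R$ is local and $n\ge2$.
Let $z\ne0$ be a zero-divisor and choose $C$ with $z\notin J^C$.
Then $z+\pi^CR$ does not meet $J^C$, whereas every product of $C$ or more atoms lies in $J^C$.
\end{proof}

The next result contains \cite[Corollary 5.9]{BS18}.

\begin{theorem}\label{t-norankone}
If $R$ contains no idempotent of rank $1$, then $\min\sL$ is bounded on $R^\bullet$.
\end{theorem}

\begin{proof}
We use induction on $n$.
By Lemma~\ref{l-corner} and the induction hypothesis for the finitely many corners $(1-e_i)R(1-e_i)$, there is a $B\ge1$ with $\min\sL(a)\le B$ for all $a\in R^\bullet\setminus J$.
(If $R$ is local, these elements are units.)
By Lemma~\ref{l-local} and Proposition~\ref{p-bounded}(3), $\min\sL$ is bounded on some $\pi^sR^\bullet$.
Choose $C$ with $J^C\subset\pi^sR$.
If $a\in R^\bullet\setminus\pi^sR$, then Lemma~\ref{l-cut}, applied to a factorization of $a$, gives $\min\sL(a)\le2CB$.
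\end{proof}

\section{Orders without bounded zero-divisors}\label{s-class}

The main work is in the case $n=2$.
Let $e_1=\diag(1,0)$ and $e_2=\diag(0,1)$, and suppose for now that
\[
R=\mat{R_1&M\\ N&R_2},
\]
where $R_1$, $R_2$ are orders and $M$, $N$ are full $D$-lattices in $E$.
Put $J_i=J(R_i)$, and let $\val(M)$ and $\val(N)$ be the least valuations of elements of $M$ and $N$.
Reflection in the anti-diagonal is an anti-isomorphism from $R$ to the order $\smat{R_2&M\\ N&R_1}$ in $M_2(E^{\mathrm{op}})$.
We refer to it as \emph{reflection}.

We say that $z\in R$ \emph{splits} if $z=be_ic$ with $b$, $c\in R$ and $i\in\{1,2\}$.
Explicitly,
\begin{equation}\label{e-split}
z=\mat{xx'&xy'\\ yx'&yy'}\quad\text{with}\quad
(x,y,x',y')\in\begin{cases}R_1\times N\times R_1\times M&\text{if $i=1$,}\\ M\times R_2\times N\times R_2&\text{if $i=2$.}\end{cases}
\end{equation}

\begin{lemma}\label{l-split}
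A zero-divisor $z=[z_{ij}]\in R$ with four non-zero entries is bounded or splits.
\end{lemma}

\begin{proof}
Suppose $z$ is not bounded.
Then there are $a_\nu\in R^\bullet$ with $a_\nu\to z$ and $\max\sL(a_\nu)\to\infty$.
Choose $C$ with $z\notin J^C$; then $a_\nu\notin J^C$ for large $\nu$.
By Lemma~\ref{l-cut}, a longest factorization of $a_\nu$ has a subproduct outside $J$ whose length tends to infinity.
By Lemma~\ref{l-corner}(2), after passing to a subsequence, $a_\nu=b_\nu(e_i+\xi_\nu e_{3-i})c_\nu$ with $b_\nu$, $c_\nu\in R$, a fixed $i$, and $\xi_\nu\to0$ in $E$.
Thus $b_\nu e_ic_\nu\to z$.

Write $b_\nu e_ic_\nu$ as in \eqref{e-split}, suppressing $\nu$.
The valuations of $x$, $y$, $x'$, $y'$ are bounded below.
They are also bounded above for large $\nu$, because the four products have non-zero limits.
Hence the elements
\[
z_{21}z_{11}^{-1}x,\qquad x^{-1}z_{11},\qquad x^{-1}z_{12}
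\]
differ from $y$, $x'$, $y'$, respectively, by terms tending to $0$.
For large $\nu$ they lie in the same lattices as $y$, $x'$, $y'$.
Since $z_{22}=z_{21}z_{11}^{-1}z_{12}$, together with $x$ they give a splitting of $z$.
\end{proof}

\begin{lemma}\label{l-dichotomy}
Suppose that $R$ has no bounded zero-divisor.
For $g\in E^\times$ let
\[
X_1=\{\,x\in M:xg\in R_1\,\}\quad\text{and}\quad X_2=\{\,y\in R_2:yg\in N\,\}.
\]
Then $X_2=Nx$ for some $x\in X_1$, or $X_1=My$ for some $y\in X_2$.
\end{lemma}

\begin{proof}
The columns $\xi\in E^2$ with $\xi\cdot(g,1)\in R$ form a Noetherian left $R$-module $X=X_1\oplus X_2$.
Among the submodules $R\xi$, where $\xi\in X$ has exactly one non-zero coordinate, choose a maximal one.
Suppose it is generated by $(x,0)^{\mathsf T}$, and let $0\ne y\in X_2$.
By Lemma~\ref{l-split}, $(x,y)^{\mathsf T}(g,1)=be_ic$ with $b$, $c\in R$.
The $i$-th row of $c$ is a left multiple of $(g,1)$, so $e_ic=\xi\cdot(g,1)$ for some $\xi\in X$ with one non-zero coordinate.
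Now $(x,y)^{\mathsf T}=b\xi$, and hence $R\xi$ contains $(x,0)^{\mathsf T}$ and $(0,y)^{\mathsf T}$.
By maximality $R\xi=R(x,0)^{\mathsf T}$, which gives $y\in Nx$.
Thus $X_2=Nx$.
If the maximal submodule is generated by $(0,y)^{\mathsf T}$, the same argument gives $X_1=My$.
\end{proof}

\begin{lemma}\label{l-powers}
If $R$ has no bounded zero-divisor, then $M$ and $N$ are powers of $P$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $N$.
Suppose $N\ne P^{\val(N)}$, and choose $g\in E\setminus N$ of maximal valuation.
Then $\val(g)\ge\val(N)$, and in Lemma~\ref{l-dichotomy} we have $X_2=J_2$.

Assume first that $X_1=My$ with $y\in J_2$.
Let $\mu=\val(M)$ and take $q\in M$ of valuation $\mu$.
If $x\in M$ and $\val(x)>\mu$, then $q^{-1}xg\in N$ by the choice of $g$, so $xg\in MN\subset R_1$.
Hence $M\cap P^{\mu+1}\subset My$.
Let $s$ be minimal with $P^s\subset M$.
If $s>\mu$, then $P^{s-\val(y)}\subset M$, which is impossible.
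Thus $M=P^\mu$.
But then $Mg\subset P^{\mu+\val(N)}=MN\subset R_1$, so $X_1=M\ne My$, a contradiction.

Therefore $J_2=Nx$ for some $x\in M$ with $xg\in R_1$.
By reflection, $J_1=x'N$ for some $x'\in M$.
The sets $xN\subset R_1$ and $Nx'\subset R_2$ then consist of elements of positive valuation.
So $xN\subset x'N$ and $Nx'\subset Nx$, and consequently $\val(x)=\val(x')$.
The unit $\varepsilon=x'^{-1}x$ of $O$ satisfies $\varepsilon N\subset N$.
Since $\varepsilon^{-1}\in D[\varepsilon]$, equality holds, and so $J_1=xN$.
Finally, $\val(xg)\ge\val(x)+\val(N)>0$ shows $xg\in J_1=xN$.
This contradicts $g\notin N$.
\end{proof}

\begin{proposition}\label{p-two}
Suppose that $R$ has no bounded zero-divisor, and that $MN=P^m$ with $m\ge2$.
Then one of $R_1$, $R_2$ has radical $P^m$ and the other is half-factorial.
\end{proposition}

\begin{proof}
Conjugating by a diagonal matrix, we may assume $M=O$ and $N=P^m$.
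Note that $P^m\subset J_1\cap J_2$.
Apply Lemma~\ref{l-dichotomy} with $\val(g)=m-1$.
Then $X_2=J_2$ and $P\subset X_1\subset O$, so one of the following holds.
\begin{enumerate}
\item[(a)] $J_2=P^mx$ with $x\in X_1$.
Then $\val(x)=0$, so $J_2=P^m$, and $R_1$ contains an element of valuation $m-1$.
\item[(b)] $X_1=Oy$ with $y\in J_2$.
Then $X_1=P$, so $R_2$ contains an element of valuation $1$, and $R_1$ contains no element of valuation $m-1$.
\end{enumerate}
By reflection, the same alternative holds with $R_1$ and $R_2$ exchanged.
Case (a) excludes the reflected case (a), and case (b) excludes the reflected case (b).
So one of the two orders has radical $P^m$, and the other contains an element $t$ of valuation $1$.
Conjugating by $\smat{0&1\\ \gamma^m&0}$ if necessary, we may assume $J_2=P^m$ and $t\in R_1$.

Suppose that $R_1^\bullet$ has an atom $u$ of valuation $s\ge2$.
Then $s\le m$, as otherwise $t^{-1}u\in P^m\subset J_1$.
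By Lemma~\ref{l-split}, the zero-divisor
\[
z=\mat{u&\gamma\\ \gamma^{m-1}u&\gamma^m}\in R
\]
has the form \eqref{e-split}.
If $i=1$, then $u=xx'$ forces $\val(x)=s$ or $\val(x')=s$, so $\val(z_{12})\ge s$ or $\val(z_{21})\ge m+s$.
If $i=2$, then $\gamma^m=yy'$ forces $\val(y')=m$ or $\val(y)=m$, so $\val(z_{12})\ge m$ or $\val(z_{21})\ge2m$.
All four inequalities are false.
Hence every atom of $R_1^\bullet$ has valuation $1$.
\end{proof}

We return to arbitrary orders.

\begin{theorem}\label{t-class}
Let $n\ge2$.
If no corner of $R$ contains a bounded zero-divisor, then $R$ is pseudo-hereditary or exceptional.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-local}, all primitive idempotents have rank $1$.
After a conjugation, $R$ contains the diagonal matrix units, so $R=[R_{ij}]$ with full lattices $R_{ij}\subset E$.
By Lemma~\ref{l-powers}, $R_{ij}=P^{m_{ij}}$ for $i\ne j$.

Suppose $R$ is not pseudo-hereditary.
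By Proposition~\ref{p-two} we may permute the indices so that $J(R_{nn})=P^m$ for some $m\ge2$.
For $i<n$, the inclusion $P^{m_{in}+m_{ni}}\subset R_{nn}$ gives $m_{in}+m_{ni}\ge2$.
Since $R_{nn}$ has no element of valuation $1$, it is not half-factorial.
So Proposition~\ref{p-two} shows that $m_{in}+m_{ni}=m$ and that $R_{ii}$ is half-factorial.
For distinct $i$, $j<n$, both $R_{ii}$ and $R_{jj}$ contain elements of valuation $1$, and the same proposition gives $m_{ij}+m_{ji}\le1$.

Conjugating by a diagonal matrix, we arrange $m_{in}=0$ for all $i<n$.
Since $R$ is a ring, its upper left block of size $n-1$ then lies between $M_{n-1}(P^m)$ and $M_{n-1}(O)$.
Thus $R$ is exceptional of level $m$.
\end{proof}

\section{Pseudo-hereditary and exceptional orders}\label{s-finite}

Let $H=[H_{ij}]\subset M_r(E)$, with $r \ge 2$, have the form given in Definition~\ref{d-classes}(1).
Let $\Gamma$ be the order obtained by replacing each $H_{ii}$ by $O$.
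Its columns $C_1,\dots,C_r$ are right $O$-lattices in $E^r$, and $C_jP^k\subset C_i$ if and only if $k\ge m_{ji}$ (where $m_{ii}=0$).
Because $m_{ij}+m_{ji}\le1$, the lattices $C_jP^k$ form a chain.
The order $\Gamma$ consists of the matrices mapping each member of the chain into itself, so it is hereditary \cite[Theorem 39.14]{Rei75}.
An $H$-stable full right $O$-lattice in $E^r$ is a direct sum of powers of $P$.
It is therefore $\Gamma$-stable, hence a sum of members of the chain, and so a member of the chain.

For hereditary $H$ and $y=0$, the next lemma recovers the description of atoms due to Estes \cite{Est91}.

\begin{lemma}\label{l-divisor}
Let $H$ be a pseudo-hereditary order in $M_r(E)$, or let $r=1$ and $H$ be half-factorial.
Let $L\subset E^r$ be an $H$-stable full right $O$-lattice.
If $\alpha\in H$ and $y\in L$ satisfy $\alpha L+yO\ne L$, then there is a $u\in H^\bullet$ with $\w(u)=1$, $\alpha\in uH$, and $y\in uL$.
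\end{lemma}

\begin{proof}
If $r=1$, then $\alpha\in J(H)$ and $y\in LP$, and we take an atom $u$ with $\alpha\in uH$.
Let $r\ge2$, and let $H$ and $\Gamma$ be as above.
Number the chain as $(L_k)_{k\in\bZ}$ with $L_0=L$, $L_{k+1}\subsetneq L_k$, and $L_{k+s}=L_kP$.
Consider families $(Z_k)_{k\in\bZ}$ of full right $O$-lattices with
\[
Z_{k+1}\subset Z_k,\qquad Z_{k+s}=Z_kP,\qquad \alpha L_k\subset Z_k\subsetneq L_k,\qquad y\in Z_0 .
\]

One such family is $Z_k=\alpha L_k+yP^{\lceil k/s\rceil}+L_kP$.
Only $Z_k\ne L_k$ needs proof, and we may assume $0<k\le s$.
For $k=s$ it follows from the hypothesis and Nakayama's Lemma.
Suppose $Z_k=L_k$ with $0<k<s$.
Then $\alpha L_k+yP=L_k$, and $yP\subset L_s$.
So $\alpha$ is surjective, and hence bijective, on $L_k/L_s$.
It follows that $\alpha L_s+yP=L_s$, a contradiction.

Now choose a maximal family. We claim that each $L_k/Z_k$ is simple.
If $L_k/Z_k$ has length at least $2$, then $L_k/Z_k\to L_{k-1}/Z_{k-1}$ is injective; otherwise we could enlarge $Z_k$ by a simple submodule of the kernel, and the $Z_{k+js}$ accordingly.
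So $L_{k-1}/Z_{k-1}$ also has length at least $2$.
Inductively, $L_k/Z_k\to L_{k-j}/Z_{k-j}$ is injective for all $j\ge0$.
This is absurd, since $L_k\subset Z_{k-j}$ for large $j$.

Consequently $Z_k/Z_{k+1}$ and $L_k/L_{k+1}$ have the same length for every $k$.
Choosing $O$-bases of $L_0$ and $Z_0$ adapted to the two chains, we obtain $u\in\GL_r(E)$ with $uL_k=Z_k$ for all $k$.
Then $u$ and $\beta=u^{-1}\alpha$ lie in $\Gamma$, and we have $\w(u)=1$ and $y\in uL$.

It remains to move $u$ and $\beta$ into $H$.
If $H_{ii}\ne O$, then $m_{ij}+m_{ji}=1$ for all $j\ne i$.
In this case $P\subset H_{ii}$, and $\chi_i(a)=a_{ii}+P$ defines a ring homomorphism $\Gamma\to\kappa$.
An element $a\in\Gamma$ lies in $H$ if and only if $\chi_i(a)\in H_{ii}/P$ for all these $i$.
Choose a diagonal $\varepsilon\in\Gamma^\times$ such that $\chi_i(u\varepsilon)=1$ if $\chi_i(u)\ne0$, and $\chi_i(\varepsilon^{-1}\beta)\in\{0,1\}$ if $\chi_i(u)=0$.
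Since $\alpha\in H$, both $u\varepsilon$ and $\varepsilon^{-1}\beta$ lie in $H$.
\end{proof}

\begin{theorem}\label{t-finite}
\leavevmode
\begin{enumerate}
\item Every pseudo-hereditary order is half-factorial.
\item If $R$ is exceptional of level $m$, then $\rho(R^\bullet)=2m-1$ and $\min\Delta(R^\bullet)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lemma~\ref{l-divisor} with $y=0$ shows that $\w(\alpha)=1$ for every atom $\alpha$.

(2) Let $R$, $H$, and $S$ be as in Definition~\ref{d-classes}(2).
The atoms of $H^\bullet$ have $\w=1$, and the atoms of $S^\bullet$ are the elements of valuation $m,\dots,2m-1$.
By Lemma~\ref{l-corner}(3), they all give atoms of $R^\bullet$.
The relation $\gamma^m\gamma^m\gamma^m=\gamma^{m+1}\gamma^{2m-1}$ in $S$ shows $1\in\Delta(R^\bullet)$.
By Proposition~\ref{p-unions}(1), it remains to prove $\w(a)\le2m-1$ for every atom $a$.

If one of the two diagonal blocks of $a$ is a unit, this follows from Lemma~\ref{l-corner}.
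Otherwise
\[
a=\mat{1&0\\0&\gamma^m}a'\quad\text{with}\quad a'=\mat{\alpha&y\\ y'&\eta}\in M_n(O)\quad\text{and}\quad\alpha\in H\setminus H^\times .
\]
In particular, $\alpha$ is singular modulo $P$ and $\w(a)\ge m\ge2$.
If the matrix $[\alpha\ \ y]$ had rank less than $n-1$ modulo $P$, then Lemma~\ref{l-divisor} would give a left divisor $\diag(u,1)$ of $a$ with $\w(u)=1$, and $a$ would not be an atom.
So this matrix has rank $n-1$ modulo $P$.
By the same lemma over $E^{\mathrm{op}}$, so does $\smat{\alpha\\ y'}$.
Thus, modulo $P$, the column $y$ is not in the image of $\alpha$, and $y'$ is injective on the kernel of $\alpha$.
Hence $a'$ is invertible modulo $P$, and $\w(a)=m$.
\end{proof}

\section{Orders with infinitely many distances}\label{s-infinite}

We first give a tiled order in $M_3(K)$.

\begin{theorem}\label{t-three}
For every $k\ge2$, the set $\{2,k+1\}$ is a set of lengths of the order
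\[
R=\mat{D&D&D\\ \pi^3D&D&D\\ \pi^3D&\pi^2D&D}.
\]
In particular, $\Delta(R^\bullet)=\bN$.
\end{theorem}

\begin{proof}
Each diagonal entry is multiplicative modulo $\pi$ on $R$, and the units of $R$ are the matrices whose diagonal entries are units.
Let
\begin{equation}\label{e-a}
a=\mat{1&1&0\\0&\pi&1\\0&\pi^2&\pi+\pi^{k-1}}\mat{\pi^2&0&1\\0&1&-1\\ \pi^3+\pi^{k+3}&0&\pi}.
\end{equation}
Then $\val(\det a)=2k+3$ and, with the unit $\beta=1+\pi^2+\pi^k$,
\begin{equation}\label{e-a2}
a=\mat{1\\ \pi\\ \pi^2}\mat{\pi^2&1&0}+\pi^k\mat{0&0&0\\ \pi^3&0&0\\ \beta\pi^2&0&1}.
\end{equation}
Consider a factorization of $a$ of length $l$.
Let $b$ be its first atom and $c$ the product of the others.

We first show that $c_{22}$ is a unit.
If it is not, then the entries $a_{12}$, $a_{22}$, $a_{32}$ give
\[
b_{11}c_{12}\equiv1 \bmod \pi,\qquad b_{22}c_{22}\equiv\pi \bmod \pi^2,\qquad b_{33}c_{32}\equiv\pi^2 \bmod \pi^3 .
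\]
So all $b_{ii}$ are units, which is impossible.
Replacing the second column of the identity matrix by that of $c$ therefore gives a unit $\varepsilon_0$.
Passing from $(b,c)$ to $(b\varepsilon_0,\varepsilon_0^{-1}c)$, we may assume that the second column of $c$ is $(0,1,0)^{\mathsf T}$.
The second column of $b$ is then $(1,\pi,\pi^2)^{\mathsf T}$.

\emph{Case 1: $c_{11}$ is not a unit.} We show $l=2$.
As $a_{21}=b_{21}c_{11}+\pi c_{21}+b_{23}c_{31}$ has valuation $3$, the entry $b_{23}$ is a unit and $\val(c_{31})=3$.
From $0=a_{23}=b_{21}c_{13}+\pi c_{23}+b_{23}c_{33}$ we get $\val(c_{33})>0$.
Since $b_{23}-\pi b_{13}$ is a unit, there is a row $\psi=(\psi_1,\psi_2,1)$ over $D$ with $\psi b=(\eta,0,0)$ for some $\eta$.
It annihilates the first summand in \eqref{e-a2}, so
\[
\eta\,(c_{11},0,c_{13})=\psi a=\pi^k(\psi_2\pi^3+\beta\pi^2,\,0,\,1).
\]
Hence $\val(c_{11})=\val(c_{13})+2$.
Since $b_{11}c_{11}\equiv a_{11}=\pi^2 \bmod \pi^3$, it follows that $c_{13}$ is a unit.

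Clearing $c_{21}$ and $c_{23}$ by column operations and using Lemma~\ref{l-corner}(3), we see that $c$ has the same lengths as $\smat{c_{11}&c_{13}\\ c_{31}&c_{33}}$ in the Eichler order $\smat{D&D\\ \pi^3D&D}$.
The diagonal entries of this matrix are non-units, and its other two entries have the least possible valuations.
Such a matrix is an atom by \cite[Lemma 4.3]{BS18}.
Thus $l=2$.

\emph{Case 2: $c_{11}$ is a unit.} We show $l=k+1$.
Let $t=\diag(1,1,\pi)$.
By Lemma~\ref{l-corner}, $c=\varepsilon't^j\varepsilon^{-1}$ with units $\varepsilon$, $\varepsilon'$ and $j=l-1$.
Let $\xi$ and $\xi'$ be the third columns of $\varepsilon$ and $\varepsilon'$.
Then $c\xi=\pi^j\xi'$, so $a\xi\in\pi^jD^3$.
With $\theta=\pi^2\xi_1+\xi_2$,
\[
a\xi=\theta\,(1,\pi,\pi^2)^{\mathsf T}+\pi^k(0,\ \pi^3\xi_1,\ \beta\pi^2\xi_1+\xi_3)^{\mathsf T}.
\]
As $\xi_3$ is a unit, we obtain $\theta\in\pi^jD$ and $j\le k$.
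The column $\zeta=\xi'-(0,\pi^{-j}\theta,0)^{\mathsf T}\in D^3$ has a unit as its last entry, and
\[
b\zeta=\pi^{-j}a\big(\xi-(0,\theta,0)^{\mathsf T}\big)\in\pi^{k-j}D^3 .
\]
Let $\varepsilon''$ be a unit of $R$ with third column $\zeta$.
If $j<k$, then $b\varepsilon''\in Rt$.
This is impossible, because $b$ is an atom and $\val(\det b)=2k+3-j>1$.
Thus $j=k$.

Both cases occur.
Refining \eqref{e-a} to a factorization leads to Case~1.
Refining $a=(at^{-k})t^k$ gives a length greater than $2$, and so leads to Case~2.
\end{proof}

Over a noncommutative $E$, matrices of size $2$ suffice.

\begin{lemma}\label{l-T}
If $E\ne K$, there are an order $T$ in $E$ with radical $I$, and $u$, $y\in I$, such that
\[
T=D+I,\qquad y\notin Du+I^2+\pi T,\qquad uy\notin\pi T .
\]
\end{lemma}

\begin{proof}
If $\theta_1$, $\theta_2\in E$ do not commute, then $\theta_2\notin K(\theta_1)$, so $1$, $\theta_1$, $\theta_2$, $\theta_1\theta_2$ are linearly independent over $K$.
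Hence the $K$-algebra $E$ has $g=\dim_KE-2$ generators, which we may take in $P$.
Let $T$ be the $D$-algebra they generate.
It is an order, and $T=D+I$.

Let $\overline I=I/\pi T$.
Over $\Bbbk$, this ideal has dimension $g+1$, while $\overline I/\overline I^2$ has dimension at most $g$.
So $\overline I^2\ne0$, and there are $u$, $y_1\in\overline I$ with $uy_1\ne0$.
Since $T$ is not commutative, Nakayama's Lemma shows that the algebra $T/\pi T$ is not generated by $u$.
Thus $\Bbbk u+\overline I^2$ and $\{x\in\overline I:ux=0\}$ are proper subspaces of $\overline I$.
Choose $y$ outside both, and lift $u$ and $y$ to $I$.
\end{proof}

\begin{theorem}\label{t-two}
Let $E\ne K$, and let $T$, $I$, $u$, $y$ be as in Lemma~\ref{l-T}.
Put $R_1=D+Du+I^2+\pi T$ and $R_2=D+\pi T$.
Then the order $R=\smat{R_1&T\\ \pi T&R_2}$ has an infinite set of distances.
\end{theorem}

\begin{proof}
The radicals $J_1=Du+I^2+\pi T$ and $J_2=\pi T$ are ideals of $T$.
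For $k\ge2$ let
\[
a_k=\mat{uyu&uy\\ \pi u&\pi+\pi^k}
=\mat{uy&0\\ \pi&1}\mat{1&0\\0&\pi}^k\mat{u&1\\0&1}
=\mat{u&0\\0&1}\mat{yu&y\\ \pi u&\pi+\pi^k}.
\]
The first product shows $\w(a_k)\ge\max\sL(a_k)\ge k$.

The last factor of the second product tends to the zero-divisor $z=\smat{yu&y\\ \pi u&\pi}$.
Suppose that $z=(p,q)^{\mathsf T}(p',q')$ is a splitting as in \eqref{e-split}.
If $i=1$, then $qq'=\pi$ with $q\in\pi T$, so $q'\in T^\times$.
Then $y=pq'$ gives $p\in J_1$ and so $y\in J_1$, a contradiction.
If $i=2$, then $pq'=y\notin\pi T$ gives $q'\in R_2^\times$.
So $q\in\pi T$ and $\pi u=qp'\in\pi^2T$, again a contradiction.
By Lemma~\ref{l-split}, $z$ is bounded.
Hence $\min\sL(a_k)$ is bounded independently of $k$.

It now suffices to find constants $\nu$ and $B$ such that every $l\in\sL(a_k)$ satisfies $l<2\nu$ or $l\ge k/B$.
Write elements of $R$ as $b=\smat{b_{11}&b_{12}\\ \pi b_{21}&b_{22}}$ with $b_{ij}\in T$.
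The diagonal entries are multiplicative modulo $\pi T$, and $b$ is a unit if and only if $b_{11}$ and $b_{22}$ are units.

We first show that there is a $B$ with $\w(b)\le B$ for every atom $b$ for which some $b_{ij}$ is a unit of $T$.
If $b_{11}$ or $b_{22}$ is a unit, this follows from Lemma~\ref{l-corner}, since the atoms of $R_1^\bullet$ and $R_2^\bullet$ have bounded valuation.
Let $b_{22}\in\pi T$.
If $b_{21}$ is a unit, a column operation makes $b_{22}=0$.
Then $b_{12}\notin\pi T$, as otherwise $\diag(1,\pi)$ would be a proper right divisor of $b$.
So $\w(b)=\val(\pi)+\val(b_{12})$ is bounded.
If $b_{12}$ is a unit, argue in the same way with a row operation.

Choose $\nu$ with $I^\nu\subset\pi T$, and let $a_k=v_1\cdots v_l$ with atoms $v_1,\dots,v_l$.
Let $i$ and $j$ be the first and the last index at which the $(2,2)$-entry of the atom is a non-unit.

Suppose $i=j$.
All other atoms then have their $(1,1)$-entry in $I$.
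Let $b=v_1\cdots v_{i-1}$ and $c=v_i\cdots v_l$.
Then $uy=b_{11}c_{12}+b_{12}c_{22}\in I^{i-1}+\pi T$, so $i-1<\nu$.
In the same way, the lower left entry gives $u\in I^{l-i}+\pi T$, so $l-i<\nu$.
Thus $l<2\nu$.

Suppose $i<j$.
Let $b=v_1\cdots v_i$, $g=v_{i+1}\cdots v_{j-1}$, and $c=v_j\cdots v_l$.
Then $\pi+\pi^k=\pi b_{21}(gc)_{12}+b_{22}(gc)_{22}$, and the last term lies in $\pi^2T$.
Since $(gc)_{12}\equiv g_{11}c_{12} \bmod \pi T$, the elements $b_{21}$, $g_{11}$, and $c_{12}$ are units of $T$.
So $v_{i+1},\dots,v_{j-1}$ have a unit in position $(1,1)$.
Moreover, $b_{21}\in T(v_i)_{11}+T(v_i)_{21}$ and $c_{12}\in(v_j)_{11}T+(v_j)_{12}T$, so $v_i$ and $v_j$ each have a unit in some position.
The remaining atoms have a unit in position $(2,2)$.
Therefore $k\le\w(a_k)\le Bl$.
\end{proof}

\section{Minimal distances of orders in division rings}\label{s-division}

\begin{proposition}\label{p-quaternion}
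Let $R$ be an order in a quaternion division algebra $E$.
If $R$ is not half-factorial, then some element has factorizations of lengths $2$ and $3$.
\end{proposition}

\begin{proof}
The ring $R$ is local, so the elements of $J\setminus J^2$ are atoms.
The standard involution $y\mapsto\overline y$ preserves $\val$, $J$, and $J^2$.
Let $e=\val(\pi)\in\{1,2\}$, so that $\dim_\Bbbk\kappa=4/e$.
Let $u\in J$ have the least valuation $s$.
Then $s\le e$, and $p=u\overline u\in D\cap J^2$ is a product of two atoms.

Suppose some $y\in J\setminus J^2$ has $\val(y)\ge2s$.
Then $\nr(y)\in p^2D$, and both sides of
\[
y\,(p-\overline y)=u\,\overline u\,\big(y-p^{-1}\nr(y)\big)
\]
are factorizations into atoms.
If some $y\in J\setminus J^2$ has $s<\val(y)<2s$, then $s=e=2$ and $\val(y)=3$.
In this case $\pi$ is an atom and $y\overline y\in\pi^3D^\times$.

So assume that all elements of $J\setminus J^2$ have valuation $s$. We show that $R$ is half-factorial.
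The space $V=J/J^2$ embeds into $P^s/P^{s+1}$, so $\dim_\Bbbk V\le4/e$.
If $V$ is one-dimensional over $R/J$, then $J=uR$, and all atoms have valuation $s$.
Otherwise $\dim_\Bbbk V\ge2\dim_\Bbbk R/J$.
We cannot have both $s=e$ and $\dim_\Bbbk V=2$.
For then $R/J=\Bbbk$ and $J=D\pi+Dy+J^2$ for some $y$, and $R=D[y]$ would be commutative.
Hence $s=1$, and either $e=2$ and $V=P/P^2$, or $e=1$ and $\dim_\Bbbk V\ge3$.

In both cases every element of $P^2/P^3$ is a product of two elements of $V$.
This is clear in the first case.
In the second, identify $P^i/P^{i+1}$ with $\kappa$ by dividing by $\pi^i$.
The set $V\setminus\{0\}$ is closed under inversion, because $b^{-1}=\overline b/\nr(b)$ for $b\in O^\times$.
For $x\in\kappa^\times$ we have $xV\cap V\ne0$ by dimension, so $x$ is such a product.

It follows that $P^2=J^2+P^3$.
Multiplying by powers of $u$ gives $P^i\subset R+P^{i+1}$ for $i\ge2$, and so $P^2\subset R$.
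Let $0\ne a\in J$.
If $\val(a)\ge3$, then $u^{-1}a\in J$.
If $\val(a)=2$, choose $b$, $c\in J$ with $a\equiv bc \bmod P^3$; then $b^{-1}a\in c+P^2\subset J$.
Thus all atoms have valuation $1$.
\end{proof}

In degree $3$ the minimal distance can be larger.
Let $F \subset \mathbb C$ be the quadratic closure of $\bQ$.
Then $L=F(\sqrt[3]2)$ is a cyclic cubic extension of $F$; let $\sigma$ generate its Galois group.
The skew Laurent series ring $E=L(\!(t;\sigma)\!)$, with $t\lambda=\sigma(\lambda)t$, is a division algebra of degree $3$ over $K=F(\!(t^3)\!)$.
Let $D=F[\![t^3]\!]$.

\begin{proposition}\label{p-cubic}
Let $R\subset E$ be the $D$-order of all series with exponents in $3\bN_0+5\bN_0=\bN_0\setminus\{1,2,4,7\}$.
Then $\min\Delta(R^\bullet)=2$.
\end{proposition}

\begin{proof}
We first show that, for $\tau\in\{\sigma,\sigma^2\}$ and $\alpha$, $\beta\in L$, the equation
\begin{equation}\label{e-twisted}
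\lambda\tau(\lambda)+\alpha\tau(\lambda)+\beta=0
\end{equation}
has a solution $\lambda\in L$.
We may assume $\beta\ne0$.
Then $\Phi(x,y)=(-\alpha\tau(x)-\beta\tau(y),\tau(x))$ is a $\tau$-semilinear bijection of $L^2$.
The linear map $\Phi^3$ commutes with $\Phi$, so its characteristic polynomial has coefficients in $F$, and hence a root $\theta\in F^\times$.
The eigenspace for $\theta$ is a non-zero module over the cyclic algebra $(L/F,\tau,\theta)$, of $F$-dimension at most $6$.
This $9$-dimensional algebra is therefore not a division ring, so it is isomorphic to $M_3(F)$.
A simple submodule of the eigenspace is thus a $\Phi$-stable $L$-line.
It is not $L(1,0)$, so it is $L(\lambda,1)$ for some $\lambda$, and this $\lambda$ solves \eqref{e-twisted}.

Next we show that no $a\in R$ of positive even valuation $i$ is an atom.
If $i\ge12$, then $at^{-3}\in J$.
Let $i\in\{6,8,10\}$.
Up to a unit, $a=t^i(1+\alpha_1t+\alpha_2t^2+\cdots)$.
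Put $(j,h)=(3,2)$ if $i\in\{6,8\}$ and $(j,h)=(5,1)$ if $i=10$.
For $\lambda \in L$ let $c=t^j(1-\lambda t^h)\in J$, and let $\tau=\sigma^h$.
Then $ac^{-1}=t^i\big(\sum_lq_lt^l\big)t^{-j}$, where
\[
\sum_{l}q_lt^l=(1+\alpha_1t+\alpha_2t^2+\cdots)\big(1+\lambda t^h+\lambda\tau(\lambda)t^{2h}+\cdots\big).
\]
We need a $\lambda$ with $ac^{-1}\in J$.
For $i=8$ the condition is $q_2=\alpha_2+\lambda=0$.
For $i=10$ it is $q_2=\alpha_2+\alpha_1\tau(\lambda)+\lambda\tau(\lambda)=0$.
For $i=6$ we have $q_1=\alpha_1=0$, and the condition is $q_4=\alpha_4+\alpha_2\tau(\lambda)+\lambda\tau(\lambda)=0$.
Each of these equations is solvable.

So all atoms have odd valuation, and all lengths of an element have the same parity.
Since $t^3$ and $t^5$ are atoms and $(t^3)^5=(t^5)^3$, the claim follows.
\end{proof}

\section{Conclusion of the proofs: Non-complete and global cases}\label{s-wrapup}

We no longer assume that $D$ is complete.

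\begin{proof}[Proof of Theorem~\ref{t-main}]
Part (4) follows from Theorem~\ref{t-norankone}, Lemma~\ref{l-complete}, and \eqref{e-cat}.
The other parts concern only sets of lengths, so by Lemma~\ref{l-complete} we may replace $R$ by $\widehat R$.

If $n=1$, then $\w_{\max}<\infty$, so (2) follows from Proposition~\ref{p-unions}, and (3) from Proposition~\ref{p-quaternion}.
Let $n\ge2$.
If $R$ is pseudo-hereditary or exceptional, then (1) and (3) hold by Theorem~\ref{t-finite}, and (2) by Proposition~\ref{p-unions}.
Otherwise, Theorem~\ref{t-class} provides a corner with a bounded zero-divisor.
Then Proposition~\ref{p-bounded} gives $\rho(R^\bullet)=\infty$ and $\min\Delta(R^\bullet)=1$, and shows that the second case of Proposition~\ref{p-unions}(2) applies.

Finally, let $E=\widehat K$.
Then $\widehat D$ is the only order in $E$.
So pseudo-hereditary orders are hereditary, and there are no exceptional orders.
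\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sharp}]
By Lemma~\ref{l-complete} and \eqref{e-cat}, we may assume that $D$ is complete.

(1) We have $D+P\ne O$, as otherwise $O=D[\gamma]$ would be commutative.
The order with entries $O$ above the diagonal, $D+P$ on it, and $P$ below it is pseudo-hereditary, and hence half-factorial.
It is not hereditary, because the corners of rank $1$ of a hereditary order are maximal orders.

(2) By Theorem~\ref{t-three} if $E=K$, and by Theorem~\ref{t-two} otherwise, there are $r\le n$ and an order $R_0\subset M_r(O)$ with the required set of distances.
Regard $M_r(E)$ as the upper left block $fAf$ of $A$, and choose $C$ with $\pi^CM_r(O)\subset R_0$.
Then $R=R_0+D(1-f)+\pi^CM_n(O)$ is an order with $fRf=R_0$.
By Lemma~\ref{l-corner}(3), $\Delta(R_0^\bullet)\subset\Delta(R^\bullet)$.
\end{proof}

We end with the global case.
Let $\mathcal O$ be an order over the ring of integers of a number field, in a central simple algebra $A$.
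Suppose $\mathcal O$ is \emph{Hermite}, that is, stably free locally free right $\mathcal O$-modules are free.
This is automatic in degree at least $3$ (see \cite{Bar22}).
Let $\mathfrak M$ be the finite set of primes $\fp$ at which the completion $\mathcal O_\fp$ is not hereditary, and let $T=\prod_{\fp\in\mathfrak M}\mathcal O_\fp^\bullet$.
By \cite[Theorem 3.1]{Bar22}, there are a finite abelian group $G$, a homomorphism $\iota\colon T\to G$, and a transfer homomorphism from $\mathcal O^\bullet$ to
\[
\mathcal B=\{\,(S,\alpha)\in\mathcal F(G)\times T:\sigma(S)\iota(\alpha)=1\,\}.
\]
Here $\mathcal F(G)$ is the free abelian monoid on $G$, and $\sigma\colon\mathcal F(G)\to G$ is the natural map.
For quaternion orders, and for orders that are tiled wherever $A_\fp$ is not a division ring, finiteness of the elasticity is characterized in \cite{Bar22}.

\begin{corollary}\label{c-global}
Let $\mathcal O$ be a Hermite order in $A$.
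Suppose that $A_\fp$ is split or a division ring for every finite prime $\fp$, as is the case if $A$ is split or has prime degree.
Then $\rho(\mathcal O^\bullet)<\infty$ if and only if $\mathcal O_\fp$ is hereditary whenever $A_\fp$ is not a division ring.
\end{corollary}

\begin{proof}
We have $\rho(\mathcal O^\bullet)=\rho(\mathcal B)$.
Let $h=\lvert G\rvert$, and let $\pi_\fp\in\mathcal O_\fp^\bullet\subset T$ be a uniformizer of the center.
Define the size of $(S,\alpha)$ as $\lvert S\rvert+\sum_\fp\w(\alpha_\fp)$.
It is additive, and positive on non-units.

Suppose $A_\fp$ is a division ring for all $\fp\in\mathfrak M$.
Then every element of $\mathcal B$ of large size has a proper divisor $(g^h,1)$ with $g\in G$, or $(1,\pi_\fp^h)$ with $\fp\in\mathfrak M$.
So atoms have bounded size, and $\rho(\mathcal B)<\infty$.

Otherwise $A_\fp$ is split of degree at least $2$ for some $\fp\in\mathfrak M$.
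By Theorem~\ref{t-class} and Proposition~\ref{p-bounded}, $\w$ takes all large values on the atoms of $\mathcal O_\fp^\bullet$.
By Lemma~\ref{l-norm}, there is a $B$ such that, for all large $j$, we have $\pi_\fp^j=u_1\cdots u_k$ with atoms $u_i$ and $k\le B$.
Each $(\iota(u_i)^{-1},u_i)\in\mathcal B$ is a product of at most two atoms.
The product of these $k$ elements is divisible by $(1,\pi_\fp^h)^{\lfloor j/h\rfloor}$.
Hence $\rho(\mathcal B)\ge\lfloor j/h\rfloor/(2B)$ for all large $j$.
\end{proof}

\end{document}
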